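\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem*{theor}{Theorem}
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{notata}{Notation and conventions}

\newcommand\oo{\mathcal{O}}
\newcommand\G{\mathcal{G}}
\newcommand\KK{\mathcal{K}}
\newcommand\LL{\mathcal{L}}
\newcommand\gs{\mathfrak{S}}
\newcommand\gm{\mathfrak{M}}
\newcommand\ga{\mathfrak{a}}
\newcommand\DD{\mathbb{D}}
\newcommand\z{\mathbb{Z}}
\newcommand\q{\mathbb{Q}}
\newcommand\bff{\mathbf{F}}
\newcommand\bv{\mathbf{V}}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\len{len}
\DeclareMathOperator\ke{Ker}
\DeclareMathOperator\imm{Im}
\DeclareMathOperator\cok{Coker}
\DeclareMathOperator\Gal{Gal}

\begin{document}
\title{Tangent spaces of finite flat subgroups and the reduction of Abelian
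varieties: semi-Abelian rank and optimal levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a complete discrete valuation field of mixed characteristic $(0,p)$.
Let $V$ be an $m$-dimensional Abelian variety over $K$ that becomes semistable
over a finite extension $L$. Put $s=[\log_p(pe_L/(p-1))]$, where $e_L$ is the
absolute ramification index, and let $e_0$ be the degree of $L$ over the maximal
unramified subextension of $L/K$. Bondarko proved that $V$ is semistable if and
only if $V[p^l]$ contains the generic fibre of a finite flat $\oo_K$-group scheme
whose tangent space contains $(\oo_K/p^l)^m$, where $l=2s+v_p(e_0)+1$.

We extend this criterion to tangent spaces of any rank. For $l=s+v_p(e_0)+1$, a
tangent space containing $(\oo_K/p^l)^r$ forces the special fibre of the N\'eron
model to have semi-Abelian rank at least $r$. For $r=m$ the level can be lowered
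to $s+1$ (to $s+2$ if $p=2$ and $e_0$ is even). Both levels are optimal. If $V$
has a polarization of degree prime to $p$, then Bondarko's criterion also holds
at a level that depends neither on $L$ nor on $m$.
\end{abstract}

\section*{Introduction}

In \cite{B2} Bondarko used tangent spaces of finite flat group schemes to
recognize semistable and ordinary reduction from a single torsion subgroup of an
Abelian variety. His criterion needs only one flat subgroup with a large tangent
space; nothing is assumed about the rest of the torsion. In this paper we find
the optimal level in that criterion, and we show that the criterion is the
extreme case of an inequality valid for every type of reduction.

First we fix some notation. Let $K$ be a complete discrete valuation field of
characteristic $0$ whose residue field $k$ has characteristic $p$; $k$ may be
imperfect. We write $e_K$ for the absolute ramification index and put
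$s_K=[\log_p(pe_K/(p-1))]$. Let $V$ be an Abelian variety of dimension $m$ over
$K$ that has semistable reduction over a finite extension $L$. We put $s=s_L$,
and we denote by $e_0$ the degree of $L$ over the maximal unramified subextension
of $L/K$.

For a finite flat commutative group scheme $H/\oo_K$ with augmentation ideal $J$
we put $\omega_H=J/J^2$ and $TH=\operatorname{Hom}(\omega_H,K/\oo_K)$. We define
$r_l(V)$ as the largest $r$ for which some $H$ admits embeddings
$$H_K\hookrightarrow V[p^l],\qquad (\oo_K/p^l)^r\hookrightarrow TH.$$
Let $\rho(V)$ be the sum of the Abelian and toric ranks of the special fibre of
the N\'eron model of $V$ over $\oo_K$. Thus $V$ is semistable exactly when
$\rho(V)=m$. Theorem A of \cite{B2} says that this is equivalent to
$r_l(V)\ge m$ for $l=2s+v_p(e_0)+1$.

\begin{theor}[A]
If $l\ge s+v_p(e_0)+1$, then $r_l(V)\le\rho(V)$.
\end{theor}

For tangent spaces of full rank a smaller level suffices.

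\begin{theor}[B]
Let $l\ge s+1$. If $p=2$ and $e_0$ is even, let $l\ge s+2$.

I. $V$ has semistable reduction over $K$ if and only if $r_l(V)\ge m$.

II. $V$ has ordinary reduction over $K$ if and only if $(\mu_{p^l})^m$ embeds
into $V$ over an unramified extension of $K$.
\end{theor}

Here ordinary reduction means semistable reduction with a formal group of
multiplicative type. The levels in Theorems A and B cannot be lowered by one, for
any $p$; see Proposition \ref{sharp}.

The field $L$ may be very ramified when $m$ is large, so one would also like a
level that depends on $K$ alone.

\begin{theor}[C]
Let $n$ be a positive integer with $p^{n-12}\ge n^4e_K$, and let $l\ge s_K+2n$.
Then $V$ has semistable reduction if and only if $r_l(V)\ge m$ and
$r_l(V^\vee)\ge m$. If $V$ has a polarization of degree prime to $p$, the
condition on the dual variety $V^\vee$ can be omitted.
\end{theor}

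This level is $(3+o(1))\log_pe_K$ as $e_K\to\infty$, while Proposition
\ref{sharp} shows that $\log_pe_K$ is not enough. We do not close this gap. Nor
do we know whether the condition on $V^\vee$ can always be omitted.

Katz asked whether good reduction can be detected at a finite $p$-adic level.
Conrad \cite{Co} answered this for $e_L<p-1$, and Bondarko \cite{B1,B2} and Liu
\cite{Li} answered it in general. Liu assumes that the reduction is potentially
good and that all of $V[p^l]$ has a flat model; his level depends on $e_L$, or on
$e_K$ and $m$. These works rest on bounds for extending homomorphisms of generic
fibres; see also \cite{VZ}. We use Bondarko's bound. For torsion of order prime
to $p$, criteria in terms of large subgroups are due to Silverberg and Zarhin
\cite{SZ}.

Section 1 collects known results. In section 2 we prove Theorem A. The point is
to exhibit $p^sH_k$ as a subquotient of the semistable special fibre, so that the
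factor $p^s$ is lost only once. Section 3 contains the proof of Theorem B and the
examples. Section 4 is devoted to Theorem C; it does not use sections 2 and 3.

\begin{notata}
A group scheme is finite, flat, commutative and of $p$-power order. We write
$H^\vee$ for the Cartier dual and $\len H$ for $\log_p$ of the order. The
valuation $v$ is normalized by $v(p)=1$. We denote uniformizers of $K$ and $L$ by
$\pi$ and $\varpi$. The Frobenius and the Verschiebung are $\bff$ and $\bv$. For
a finite group $\Gamma$ we put $\Tr=\sum_{g\in\Gamma}g$.
\end{notata}

\section{Group schemes and semistable models: reminder}

\subsection{Degrees; the generic fibre}

If $\omega_H\cong\bigoplus\oo_K/a_i$, one puts $\deg H=\sum v(a_i)$. We use the
following facts (see \cite{Fa}, and \cite[\S3]{B2}). The functor $\omega$ is
exact. We have $\deg H+\deg H^\vee=\len H$, and $\deg H=0$ exactly for \'etale
$H$. If $H\to H'$ is an isomorphism on generic fibres, then $\deg H\le\deg H'$,
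with equality only for an isomorphism.

Let $H_{[j]}$ be the quotient of $H$ by the schematic closure of $H_K[p^j]$. Its
generic fibre is $p^jH_K$, and $\omega_{H_{[j]}}\supset p^j\omega_H$. Hence
\begin{equation}\label{deg}
TH\supset(\oo_K/p^l)^r\ \Longrightarrow\ \deg H_{[j]}\ge(l-j)r.
\end{equation}

\begin{theo}[\cite{B1}; {\cite[\S4.1]{B2}}]\label{ext}
Let $H,H'$ be group schemes over $\oo_K$, and let $f:H_K\to H'_K$ be a
homomorphism. Then $p^{s_K}f$ extends to a homomorphism $H\to H'$.
\end{theo}

\subsection{Breuil--Kisin modules and crystals}

Here the residue field of $L$ is perfect, and $W$ is its ring of Witt vectors.
Let $\gs=W[[y]]$, with Frobenius $\varphi(y)=y^p$. We map $\gs$ onto $\oo_L$ by
$y\mapsto\varpi$; the kernel is generated by an Eisenstein polynomial $E$.

There is an exact contravariant functor $X\mapsto\gm(X)$ from group schemes and
$p$-divisible groups over $\oo_L$ to finite $\gs$-modules without $y$-torsion
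(\cite{Ki}; \cite{Kim,La} for $p=2$). These modules carry functorial maps
$$F:\varphi^*\gm(X)\to\gm(X),\qquad \psi:\gm(X)\to\varphi^*\gm(X),$$
and both composites equal $E$. For $p$-divisible $X$ the module $\gm(X)$ is free,
and $\cok F$ is free over $\gs/E$. If $X\to Y$ is a homomorphism of group schemes
that is injective on the generic fibre, then the cokernel of $\gm(Y)\to\gm(X)$ is
killed by a power of $y$. If it is surjective on the generic fibre, this map is
injective \cite[Proposition 1]{VZ}.

Let $B$ be a $p$-adically complete ring without $p$-torsion, and let
$h:\oo_L\to B/p$ be a homomorphism. We denote by $\DD(X,B)$ the value on $B$ of
the contravariant Dieudonn\'e crystal of $h^*X$ (see \cite{BBM}). It commutes with
base change in $B$. Its reduction modulo $p$ is the value of the crystal on
$B/p$, and so commutes with base change in $B/p$. If $\tilde h:\gs\to B$ lifts
$h$, there is a functorial isomorphism, compatible with Frobenius,
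\begin{equation}\label{cris}
\DD(X,B)\cong B\otimes_{\tilde h\varphi,\gs}\gm(X).
\end{equation}
This is the compatibility with crystalline Dieudonn\'e theory proved in
\cite{Ki,Kim,La}.

Arguments like the next one are well known; cf. \cite{VZ,GL}.

\begin{lem}\label{ann}
Let $X\to Y$ be injective on the generic fibre. Then
$Q=\cok(\gm(Y)\to\gm(X))$ is killed by a distinguished polynomial of degree at
most $e_L/(p-1)$.
\end{lem}
\begin{proof}
Let $I$ be the annihilator of $Q$. Since $\varphi$ is flat, the annihilator of
$\varphi^*Q$ is $\varphi(I)\gs$. The maps $F,\psi$ pass to $Q$, and for $f\in I$
we have $Ef=\psi fF=0$ on $\varphi^*Q$. Thus $EI\subset\varphi(I)\gs$. If the
image of $I$ modulo $p$ is $(y^a)$, we get $e_L+a\ge pa$. Now apply Weierstrass
preparation.
\end{proof}

\subsection{The semistable model}\label{model}

Semistability, ordinarity and $\rho(V)$ do not change when $K$ is replaced by the
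completion of its maximal unramified extension, and $r_l(V)$ does not decrease.
The ``only if'' parts of Theorems B and C follow by taking for $H$ the
$p^l$-torsion of the formal group. So from now on $k$ is separably closed, except
in the examples.

Then there is a smallest extension of $K$ over which $V$ is semistable, and it is
Galois \cite[\S4]{Gr}. We replace $L$ by this extension and put
$\Gamma=\Gal(L/K)$. This does not increase $s$, and $|\Gamma|$ divides the
original $e_0$.

Let $\mathcal A$ be the identity component of the N\'eron model over $\oo_L$, and
let $\G$ be the $p$-divisible group of its formal group. The group $\Gamma$ acts
semilinearly on $\mathcal A$ and $\G$. It acts trivially on the residue field, so
it acts by automorphisms on $\mathcal A_{\bar k}$.

We also fix a complete extension $L'$ of $L$ with uniformizer $\varpi$ and
residue field $\bar k$.

\begin{pr}\label{ss}
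1. The image $S$ of $\Tr:\mathcal A_{\bar k}\to\mathcal A_{\bar k}$ has dimension
$\rho(V)$.

2. $\Gamma$ acts faithfully on $\G_{\bar k}$.

3. There are a group scheme $X/\oo_{L'}$ with identity component $\G[p^l]$ and a
group isomorphism $\sigma:V[p^l](\overline{L'})\to X(\overline{L'})$ that is the
identity on $\G[p^l]$, with the following property. For every group scheme
$H/\oo_{L'}$ and every $\iota:H_{L'}\to V[p^l]_{L'}$, the map $\sigma\iota$ is
defined over $L'$.
\end{pr}
\begin{proof}
1. The identity component of the special fibre of the N\'eron model over $\oo_K$
maps into the invariants of $\mathcal A_{\bar k}$, hence into $S$. For a prime
$\ell\ne p$, the rational $\ell$-adic Tate modules of both groups are the inertia
invariants in that of $V$. So the semi-Abelian quotient of the first group is
isogenous to $S$.

2. A subgroup acting trivially on $\G_{\bar k}$ acts trivially on
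$\mathcal A_{\bar k}$. By part 1, $V$ is semistable over its fixed field.

3. We use the uniformization of $V_{L'}$ by a $1$-motive $u:Y\to G(L')$, where
$G/\oo_{L'}$ is an extension of an Abelian scheme by a split torus \cite{Ra}.
Write $u=u_1u_2$, where $u_1$ has values in $G(\oo_{L'})$ and $u_2$ has values in
the points of the torus whose coordinates are powers of $\varpi$. Let $X$ be the
$p^l$-torsion of the $1$-motive $u_1$. It is an extension of $Y/p^l$ by $G[p^l]$.

Over the field $L'_\infty$ generated by a compatible system of $p$-power roots of
$\varpi$, the map $u_2$ is a $p^l$-th power. This gives $\sigma$, defined over
$L'_\infty$. Finally, restriction to $L'_\infty$ is fully faithful on generic
fibres of group schemes. This is a theorem of Breuil for $p>2$; see \cite[\S4]{Kim}
for all $p$.
\end{proof}

\section{The semi-Abelian rank}

\subsection{The reduction of a generic monomorphism}

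Bondarko obtained a bound of the following form by means of Cartier modules in
\cite{B1}. We include a proof based on Dwork's trick.

\begin{pr}\label{red}
Let $X\to Y$ be a homomorphism of group schemes over $\oo_{L'}$. If it is
injective on the generic fibre, then $\bv^s$ kills the kernel of its reduction.
If it is surjective on the generic fibre, then $\bff^s$ kills the cokernel of its
reduction.
\end{pr}
\begin{proof}
By Cartier duality it is enough to prove the first assertion. Let $Q$ be as in
Lemma \ref{ann}. By (\ref{cris}), the Dieudonn\'e module of the kernel is a
Frobenius twist of $Q/yQ$, and $\psi$ induces the Verschiebung up to a unit. So we
must show that the iterate $\psi^s:Q\to\varphi^{s*}Q$ vanishes modulo $y$.

Since $e_L/(p-1)<p^s$, the module $Q$ is killed by a distinguished polynomial $f$
of degree less than $p^s$. The ring $\Lambda=\gs/(yf)$ is finite free over $W$,
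and $y^{p^s}\in py\Lambda$. We claim that there is a $\Lambda$-linear isomorphism
\begin{equation}\label{const}
\Lambda\otimes_{\varphi^s,\gs}Q\cong\Lambda\otimes_{\varphi^s,W}Q/yQ.
\end{equation}

Embed $X$ and $Y$ into $p$-divisible groups $\mathcal F$ and $\mathcal F_1$, and
put $\mathcal F'=(\mathcal F\times\mathcal F_1)/X$. By exactness, $Q$ is the
cokernel of the map $\gm(\mathcal F')\to\gm(\mathcal F)$ of free modules. Let $C$
be the matrix of this map. Let $B$ be the matrix of $\psi$ on $\gm(\mathcal F)$;
then $pB(0)^{-1}$ is integral. Put
$$\theta_0=1,\qquad \theta_{j+1}=B(0)^{-1}\varphi(\theta_j)B.$$
By induction, $\theta_{j+1}-\theta_j$ has entries in $y^{p^j}p^{-j-1}\gs$. So the
$\theta_j$ converge on the open unit disc to a matrix $\theta$. The image of
$\varphi^s(\theta)-1$ in the matrices over $\Lambda[1/p]$ has entries in
$y\Lambda$, because $p^j\ge j+1$. Hence $\varphi^s(\theta)$ is invertible over
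$\Lambda$.

Define $B'$ and $\theta'$ in the same way for $\mathcal F'$. Both $\theta C$ and
$C(0)\theta'$ satisfy $Z=B(0)^{-1}\varphi(Z)B'$. They have the same constant term,
so they are equal. Passing to cokernels gives (\ref{const}).

The map $f:\Lambda/y\Lambda\to\Lambda$ is a split injection of $W$-modules. So on
the right side of (\ref{const}) every element killed by $f$ is divisible by $y$.
This applies to the image of $\psi^s$.
\end{proof}

\subsection{The tangent space of the reduction}

\begin{lem}\label{lie}
Let $H/\oo_K$ be killed by $p^l$, and let $TH\supset(\oo_K/p^l)^r$. Then the image
$p^{l-1}H_k$ of $p^{l-1}:H_k\to H_k$ has a Lie algebra of dimension at least $r$.
\end{lem}
\begin{proof}
Embed $H$ into $\mathcal F[p^l]$ for a $p$-divisible group $\mathcal F$.
Multiplication by $p^{l-1}$ induces a map $H'=H_{[l-1]}\to\mathcal F[p]$. The
composite
$$\omega_{\mathcal F[p]}\to\omega_{H'}\to\omega_H$$
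has image $p^{l-1}\omega_H$, which contains $(\oo_K/p)^r$. So some map
$(\oo_K/p)^r\to\omega_{\mathcal F[p]}$ gives an injection into $\omega_{H'}$. This
injection splits, since $\omega_{H'}$ is a module over the self-injective ring
$\oo_K/p$. Therefore $H'_k\to\mathcal F[p]_k$ has rank at least $r$ on cotangent
spaces. Its image is $p^{l-1}H_k$.
\end{proof}

\subsection{Proof of Theorem A}

Let $\iota:H_K\hookrightarrow V[p^l]$ and $TH\supset(\oo_K/p^l)^r$. Passing to the
identity component, we may assume that $H$ is connected.

Let $Z\subset H_{\oo_L}\times\G[p^l]$ be the schematic closure of the graph of the
restriction of $\iota$ to $\iota^{-1}(\G[p^l])$. It is $\Gamma$-stable. The
projections give equivariant maps
$$a:Z_{\bar k}\to H_{\bar k},\qquad b:Z_{\bar k}\to\mathcal A_{\bar k},$$
where $\Gamma$ acts trivially on $H_{\bar k}$. By Proposition \ref{red}, $\bv^s$
kills $\ke b$.

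Next, $\bff^s$ kills $\cok a$. Indeed, take $X$ and $\sigma$ from Proposition
\ref{ss}, and let $\tilde Z\subset H_{\oo_{L'}}\times X$ be the closure of the
graph of $\sigma\iota$. Its identity component is $Z_{\oo_{L'}}$, and
$\tilde Z\to H_{\oo_{L'}}$ is an isomorphism on generic fibres. The \'etale factor
of $\tilde Z_{\bar k}$ maps to zero in $H_{\bar k}$. So $\cok a$ is the cokernel
of $\tilde Z_{\bar k}\to H_{\bar k}$, and Proposition \ref{red} applies.

Put $I=\imm b$. The map $a\circ\bv^s:Z_{\bar k}^{(p^s)}\to H_{\bar k}$ factors
through a $\Gamma$-invariant map $c:I^{(p^s)}\to H_{\bar k}$. We have
$$\imm c=\bv^s\bigl(\imm a^{(p^s)}\bigr)\supset\bv^s\bff^sH_{\bar k}=p^sH_{\bar k}.$$
The finite subgroup $I'=\Tr(I^{(p^s)})$ lies in $S^{(p^s)}$, and
$$c(I')=|\Gamma|\cdot\imm c\supset p^{s+v_p(e_0)}H_{\bar k}\supset p^{l-1}H_{\bar k}.$$
Thus $p^{l-1}H_{\bar k}$ embeds into $S^{(p^s)}/(I'\cap\ke c)$. This group is
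smooth of dimension $\rho(V)$. Lemma \ref{lie} gives $r\le\rho(V)$.\qed

\section{Semistable and ordinary reduction at the optimal level}

\subsection{Proof of Theorem B}

Let $H$ and $\iota$ be as in the previous proof, with $r=m$. By Theorem
\ref{ext}, $p^s\sigma\iota$ extends to a map $H_{\oo_{L'}}\to X$. Since $H$ is
connected, it lands in $\G[p^l]$, where $\sigma$ is the identity. So $p^s\iota$
has values in $\G[p^{l-s}]$ and extends over $\oo_{L'}$, hence over $\oo_L$. We
obtain an equivariant map
\begin{equation}\label{iso}
(H_{[s]})_{\oo_L}\to\G[p^{l-s}]
\end{equation}
that is injective on the generic fibre. Let $H'$ be the closure of the image of
the generic fibre. By (\ref{deg}),
$$(l-s)m\le\deg H_{[s]}\le\deg H'\le\deg\G[p^{l-s}]=(l-s)m.$$
Hence $(H_{[s]})_{\oo_L}=H'$, and $\G[p^{l-s}]/H'$ is both \'etale and connected.
So (\ref{iso}) is an isomorphism.

It follows that $\Gamma$ acts trivially on $\G_{\bar k}[p^{l-s}]$. Thus $\Gamma$
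acts on the Dieudonn\'e module of $\G_{\bar k}$ faithfully, and trivially modulo
$p^{l-s}$. Such a finite group is a $p$-group. By Minkowski's lemma it is trivial
if $p^{l-s}\ge3$. In the remaining case $p=2$ and $|\Gamma|$ is odd, so again
$\Gamma=1$. This proves I.

For II we take $H=(\mu_{p^l})^m$. By I, $V$ is semistable. By (\ref{iso}), $\G[p]$
is of multiplicative type, hence so is $\G$.\qed

\subsection{Examples}

\begin{pr}\label{sharp}
Let $L=\q_p(\mu_{p^s})$ with $s\ge1$, so that $s_L=s$.

1. Let $p$ be odd, let $K\subset L$ be a subfield that does not contain $\mu_p$,
and put $w=v_p(e_0)$. There is an Abelian variety $V/K$ of dimension $e_0-1$,
semistable over $L$, with $\rho(V)=0$ and $\mu_{p^{s+w}}\subset V$.

2. Let $p=2$ and $s\ge2$. Let $K\subset L$ be the field fixed by inversion of
roots of unity. There is an elliptic curve $V/K$, semistable over $L$, with
$\rho(V)=0$ and $\mu_{2^{s+1}}\subset V$.
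\end{pr}

Note that $T\mu_{p^l}\cong\oo_K/p^l$. In part 1 all values $0\le w<s$ occur, and
$e_0=2$ gives an elliptic curve. So Theorems A and B are both sharp.

\begin{proof}
1. Let $C/K$ be the Tate curve with parameter $p^{p^s}$. Then
$\mu_{p^\infty}\subset C$ and $C[p^s]=\mu_{p^s}\oplus\z/p^s$. Let
$R=C\otimes\z[\Gamma]$ be the Weil restriction of $C_L$. Let $\Sigma:R\to C$ be
induced by the augmentation, and let $I\subset\z[\Gamma]$ be the augmentation
ideal. The Abelian variety $R^0=\ke\Sigma=C\otimes I$ has $\rho(R^0)=0$, since
$I^\Gamma=0$.

The Galois modules $\mu_{p^s}\otimes\z[\Gamma]$ and $\z/p^s\otimes\z[\Gamma]$ are
free over $(\z/p^s)[\Gamma]$, with generators $x_1=\zeta_{p^s}\otimes1$ and
$x_2=1\otimes1$. So $U=I\cdot(x_1+x_2)$ meets $\mu_{p^\infty}\otimes\z[\Gamma]$
trivially. Also $\Sigma(U)=I\mu_{p^s}=\mu_{p^s}$, because $\Gamma$ acts
non-trivially on $\mu_p$.

The diagonal copy of $\mu_{p^{s+w}}$ in $R$ is mapped by $\Sigma$ onto
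$\mu_{p^s}$. Hence it lies in $R^0+U$, and it embeds into $V=(R^0+U)/U$. This
variety is isogenous to $R^0$.

2. Let $\zeta$ be a primitive $2^{s+1}$-th root of unity, and put
$x=\zeta+\zeta^{-1}$. Then $x^2\in K$ and $v(x)>0$. Let $C$ be the Tate curve with
parameter $-x^{2^s}$, and let $P\in C$ be the class of $x$. The point $2^sP$ is
the class of $-1$, so $P$ has order $2^{s+1}$.

Let $\chi$ be the quadratic character of $L/K$. An element $g$ of the Galois group
sends $\zeta$ to $\pm\zeta^{\chi(g)}$. According to this sign, it sends $x$ to
$\pm x$, and $P$ to $P$ or to $(1+2^s)P$. Thus
$\langle P\rangle\cong\mu_{2^{s+1}}\otimes\chi$. We take for $V$ the twist of $C$
by the ramified character $\chi$.
\end{proof}

\section{A level that depends on $K$ alone}

\subsection{Duality; reduction to flat torsion}

We deduce Theorem C from the following statement, which is proved in the rest of
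the section.

\begin{pr}\label{flat}
Let $p^{n-12}\ge n^4e_K$. If $V[p^n]$ is the generic fibre of a group scheme over
$\oo_K$, then $V$ is semistable.
\end{pr}

\begin{proof}[Proof of Theorem C]
A polarization of degree prime to $p$ identifies $V[p^l]$ with $V^\vee[p^l]$, so
the last assertion follows from the first. By Zarhin's trick, $(V\times V^\vee)^4$
is principally polarized. So we may assume that $V$ is principally polarized and
$r_l(V)\ge m$. Choose $H$ accordingly, and put $j=l-2n\ge s_K$.

The group scheme $H'=H_{[j]}$ has generic fibre $p^jH_K\subset V[p^{2n}]$. The
Weil pairings satisfy $e_{p^l}(x,x')^{p^j}=e_{p^{2n}}(p^jx,p^jx')$. So by Theorem
\ref{ext} the pairing $e_{p^{2n}}$ extends to $H'\times H'$. Let $R\subset H'$ be
the closure of its radical $H'_K\cap H_K'^{\perp}$. Then $H'/R\to(H'/R)^\vee$ is an
isomorphism on generic fibres, whence $\deg(H'/R)\le\frac12\len(H'/R)$. By
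(\ref{deg}),
$$2nm\le\deg R+\tfrac12\len(H'/R)\le\tfrac12(\len R+\len H')
\le\tfrac12(\len H_K'^{\perp}+\len H')=2nm.$$
Hence $R_K=H_K'^{\perp}$ and $R^\vee$ is \'etale. So $V[p^{2n}]/H'_K\cong R_K^\vee$
is unramified.

Let $T$ be the $p$-adic Tate module of $V$. Let $T_1\subset T$ be the preimage of
$H'_K\subset T/p^{2n}T$, and put $T'=T_1+p^nT$. Then $T'/p^nT'$ is a quotient of
$$T_1/p^{2n}T\oplus p^nT/p^nT_1\cong H'_K\oplus R^\vee_K,$$
so it has a flat model. The lattice $T'$ is the Tate module of a variety isogenous
to $V$, and Proposition \ref{flat} applies to that variety.
\end{proof}

We start the proof of Proposition \ref{flat}. Suppose that $\Gamma\ne1$, in the
notation of subsection \ref{model}.

We may assume that $k$ is algebraically closed. To see this, choose a cyclic
subextension $K_1/K$ of $L$ of prime degree. Adjoin to $K$ all $p$-power roots of
lifts of a $p$-basis of $k$, and complete. The resulting field $K'$ has the same
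uniformizer as $K$, and we need only arrange that $K_1\not\subset K'$. This is
clear if $K_1/K$ has ramification index greater than $1$. Otherwise there is
$x\in\oo_{K_1}$ with $\bar x^p\in k\setminus k^p$. We include $\bar x^p$ in the
$p$-basis and choose its lift $t$ so that $t-x^p$ is a uniformizer. Then
$t^{1/p}-x$ is a root of an Eisenstein polynomial over $K_1$, so
$K_1\not\subset K'$.

Put $W=W(k)$ and $N=[L:K]$, and let $D$ be the Dieudonn\'e module of $\G_k$. The
generic fibre of $\G[p^n]$ descends to a subgroup of $V[p^n]$. Let $H/\oo_K$ now
denote a flat model of this subgroup.

There are equivariant maps $\G[p^n]\to Z\leftarrow H_{\oo_L}$ that are
isomorphisms on generic fibres: take for $Z^\vee$ the closure of the diagonal in
$\G[p^n]^\vee\times H^\vee_{\oo_L}$. They induce injections
$$\alpha:\gm(Z)\to\gm(\G)/p^n,\qquad\beta:\gm(Z)\to\gm(H_{\oo_L}).$$
For a ring homomorphism $\xi:\gs\to B$ put $M=B\otimes_\xi\gm(\G)$. Let $M_1$ and
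$M_2$ be the preimages in $M$ of $\imm\alpha_\xi$ and of $\alpha_\xi(\ke\beta_\xi)$.
Then $M_1/M_2$ is a subquotient of $B\otimes_\xi\gm(H_{\oo_L})$.

Suppose that $\xi=\xi_0\varphi^j$, and put $M'=B\otimes_{\xi_0}\gm(\G)$. If
$f\in\gs$ kills $\cok\alpha$ and $\cok\beta$, then $\xi_0(f)$ kills
$\cok\alpha_{\xi_0}$ and $\ke\beta_{\xi_0}$. Since $\alpha,\beta$ commute with
$F,\psi$, we obtain
\begin{equation}\label{key}
\xi_0(f)\psi^jM'\subset M_1,\qquad \xi_0(f)F^jM_2\subset p^nM',\qquad
\psi^jF^j=\prod_{0\le i<j}\xi_0(\varphi^iE).
\end{equation}

\subsection{The different under base change}

Put $d=d(L/K)=v(\mathfrak D_{L/K})-1/e_K+1/e_L$. This number is non-negative and
additive in towers, and it vanishes exactly for tame extensions. By the usual
formula for the trace of an ideal, $-d$ is the largest valuation of an element of
trace $1$. Consequently, for a finite extension $K'/K$,
$$d-d(K'/K)\le d(LK'/K')\le d.$$
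In particular, tame base change preserves $d$.

\begin{lem}\label{bc}
If $d>0$, there is a finite extension $K'/K$ with $d/3\le d(LK'/K')\le5d/6$.
\end{lem}
\begin{proof}
After a tame base change there is an integer $a\ge1$ such that
$\theta=(a-1)/e_K+1/e_L$ lies in $[d/3,2d/3]$. Let $\Phi$ be the minimal polynomial
of $\varpi$ over $K$. Let $K'=K(\varpi')$, where $\varpi'$ is a root of the
Eisenstein polynomial $\Phi(Y)-\pi^aY$. We have
$v(\Phi'(\varpi'))=v(\Phi'(\varpi))>a/e_K$. So $d(K'/K)=\theta$, which gives the
lower bound.

The numbers $t_g=v(\varpi'-g\varpi)-1/e_L$ are non-negative, and their sum is
$\theta$. If some $t_g$ exceeded $\theta/2$, the ultrametric inequality would give
$d=\sum_{g'\ne g}t_{g'}<\theta$. So $t_g\le\theta/2$ for all $g$. The elements
$$\frac{\Phi(\varpi')}{(\varpi'-g\varpi)\Phi'(g\varpi)},\qquad g\in\Gamma,$$
have sum $1$ and valuations $\theta-t_g-d\ge-5d/6$. Summing them over
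representatives of the cosets of $\Gal(LK'/K')$ gives an element of trace $1$ over
$K'$.
\end{proof}

\subsection{A bound for the wild ramification}

The next proof uses the familiar relation between ramification and the radius of
convergence of a $p$-adic differential equation (see \cite{Ke}).

\begin{pr}\label{wild}
We have $d<2np^{7-n}$.
\end{pr}
\begin{proof}
Assume the contrary. We have $2np^{7-n}<1/9$, and the proof makes no other use of
the inequality between $n$ and $e_K$. So we may extend $K$. By Lemma \ref{bc} and
a tame base change we may assume that
$$2np^{7-n}\le d\le1/3,\qquad 1/e_K<d/4.$$
Choose an irrational $\lambda$ such that $\kappa=\lambda v(\mathfrak D_{L/K})$ lies
in $(4/9,1/2)$, and put $\eta=\lambda/e_K$. Then $1<\lambda<1/(2d)$ and
$\kappa-\eta>1/3$. Let $q$ be the power of $p$ with $3n\le q<3pn$.

\emph{Step 1: a differential field.}
Let $\KK$ be the completion of $W[1/p](u)$ for the Gauss valuation with
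$v(u)=\eta$. Lift the minimal polynomial of $\varpi$ along $u\mapsto\pi$ to a monic
$\tilde\Phi\in W[u][Y]$. We take its lower coefficients divisible by $u$; its
constant term is then $u$ times a unit of $W[[u]]$. Let $\LL=\KK(y_0)$ for a root
$y_0$. We have $v(y_0)=\eta/N$, and $\eta$ is irrational, so $[\LL:\KK]=N$.

Since $\lambda>1$, the rule $\pi\mapsto u$, $\varpi\mapsto y_0$ defines a
homomorphism $h:\oo_L\to\oo_\LL/p$. It multiplies valuations less than $1/\lambda$
by $\lambda$. At a lift of $h(g\varpi)$ the polynomial $\tilde\Phi$ has valuation
at least $1$, and its derivative has valuation $\kappa<1/2$. By Hensel's lemma,
$\tilde\Phi$ has a root that differs from this lift by an element of valuation at
least $1-\kappa$. The lifts for different $g$ differ by elements of valuation at
most $\kappa$. Hence $\LL/\KK$ is Galois with group $\Gamma$, and $h$ is
equivariant modulo elements of valuation greater than $1/2$.

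So $h_1(x)=h(x)^{pq}$ is an equivariant homomorphism $\oo_L\to\oo_\LL/p$. It maps
$\oo_K$ into $\oo_\KK/p$. We form $\DD(X,\oo_\LL)$ by means of $h_1$.

\emph{Step 2: Taylor series.}
Let $\partial=d/du$, and put $\tau(x)=\sum\partial^i(x)z^i/i!$ for $x\in\LL$. For
$x\in\KK$ we have $v(\partial^ix/i!)\ge v(x)-i\eta$. Let $\gamma$ be the least
number not less than $\eta$ such that every $\tau(x)$, $x\in\LL$, converges for
$v(z)>\gamma$. It is finite, since $\partial$ is bounded. As $\oo_\LL$ is integral
over $\oo_\KK$, we get
$$v(\partial^ix/i!)\ge-i\gamma\qquad(x\in\oo_\LL).$$
Implicit differentiation gives $v(\partial y_0)=-\kappa$. So $\gamma\ge\kappa$, and
$q(\gamma-\eta)\ge n$.

Let $B\subset\LL[z]/(z^{pq})$ be the ring of sums $\sum a_iz^i$ with
$v(a_i)\ge-i\gamma$. The two maps $\oo_\LL\to B$ given by $\tau$ and by the
inclusion agree modulo $p$ on $pq$-th powers. So they have the same composite with
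$h_1$, and the crystal gives a $\tau$-semilinear map
$$\DD(X,\oo_\LL)\to\DD(X,B)=\DD(X,\oo_\LL)\otimes_{\oo_\LL}B.$$
Choose $c\in\KK$ with $q\gamma\le v(c)\le q\gamma+1/8$. Taking $c$ times the
coefficient of $z^q$, we obtain an additive endomorphism $\Theta$ of
$\DD(X,\oo_\LL)$, functorial in $X$.

For $X=H_{\oo_L}$ we have $\Theta\circ\Tr=0$. Indeed, the trace lands in the image
of $\DD(H,\oo_\KK)$. On this module the construction can be made over $\KK$, with
$\eta$ in place of $\gamma$, and $v(c)-q\eta\ge n$.

Now put $M=\DD(\G,\oo_\LL)$. By (\ref{cris}) this is the module $M$ of the previous
notation, with $\xi(y)=y_0^{p^2q}$. The operator $\Theta\circ\Tr$ commutes with
$\alpha_\xi$ and $\beta_\xi$. Therefore
\begin{equation}\label{small}
\Theta(\Tr M_1)\subset M_2.
\end{equation}

\emph{Step 3: the size of $M_2$.}
Let $\nu$ be the valuation on $M[1/p]$ defined by the lattice $M_1$. The number
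$\Pi=e_Lv(\xi(y))=p^2q\lambda$ is irrational, and $1<\Pi<p^{n-4}$. After a finite
extension of $\LL$ we can write $\xi=\xi_0\varphi^j$. The product in (\ref{key})
then has valuation
$$\sum_{i=1}^j\min(1,\Pi p^{-i})\le\log_p\Pi+\frac1{p-1}<n-3.$$
By Lemma \ref{ann} we may take for $f$ a distinguished polynomial, so
$v(\xi_0(f))\to0$ as $j\to\infty$. By (\ref{key}),
$\xi_0(f)^2\psi^jF^jM_2\subset p^nM_1$. Hence $\nu\ge3$ on $M_2$.

\emph{Step 4: the contradiction.}
The identity of $\G_k$ lifts uniquely to a quasi-isogeny between
$\G_k\otimes_k\oo_L/p$ and $\G\otimes\oo_L/p$. It identifies $M[1/p]$ with
$D\otimes_W\LL$, where $W$ acts on $\LL$ through a power of the Frobenius. Here
$\Gamma$ acts diagonally, and $\Theta=c\,\partial^q/q!$.

Put $\mathcal N=(D\otimes\LL)^\Gamma$. The element
$y_0^{N-1}/\tilde\Phi_Y(y_0)$ has trace $1$ and valuation greater than $-1/2$. So
every $x\in\mathcal N$ with $\nu(x)\ge1/2$ lies in $\Tr M_1$. Scaling by a power of
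$p$, we may assume that $1/2\le\nu(x)<3/2$. Then (\ref{small}) and Step 3 give, for
all $x\in\mathcal N$,
$$\nu(\partial^qx/q!)\ge\nu(x)+5/4-q\gamma.$$
Since $v(q!)\ge q/(p-1)-1$, it follows that
$$\nu(\partial^qx)\ge\nu(x)+q\Bigl(\frac1{p-1}-\gamma'\Bigr),\qquad
\gamma'=\gamma-\frac1{4q}>\eta.$$
Iterating, we see that the Taylor series of the coordinates of all
$x\in\mathcal N$ converge for $v(z)>\gamma'$. These coordinates generate the
$\KK$-algebra $\LL$, because $\mathcal N$ spans $D\otimes\LL$ and $\Gamma$ acts
faithfully on $D$. This contradicts the definition of $\gamma$.
\end{proof}

\subsection{Lattices over an almost tame extension}

We return to the field $K$ of Proposition \ref{flat}, and put $b=e_Kd$. By
Proposition \ref{wild},
$$b\le\frac1{3p^2n^3}.$$
We enlarge $L$ by a tame extension of $K$ of large degree. This does not change
$b$. From now on $\Gamma$ and $N$ refer to the enlarged field. For
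$t\in\frac1N\z$ put $\ga^t=\varpi^{Nt}\oo_L$. Fix $\vartheta\in\ga^{-b}$ with
$\Tr\vartheta=1$.

A \emph{lattice} is a finite free $\oo_L$-module $P$ with a semilinear action of
$\Gamma$. We call $t$ a \emph{jump} of $P$ if $\ga^tP\setminus\varpi\ga^tP$ contains
an invariant element. Let $\|P\|$ be the largest distance from a jump to $\z$.

\begin{lem}\label{jump}
Let $P,P'$ be lattices. Suppose that $U=\ga^\delta P/\ga^{\delta+\epsilon}P$ has a
$\Gamma$-stable filtration with $i$ graded pieces, each a subquotient of a sum of
copies of $P'/\ga^\sigma P'$, and that $ib<\epsilon$. Then for every jump $t$ of $P$
the interval $[t-\delta-ib,\ t-\delta+\sigma)$ contains a jump of $P'$.
\end{lem}
\begin{proof}
Suppose not. Then for $t-\delta-ib\le t'\le t-\delta$ the trace vanishes on
$\ga^{t'}\otimes P'/\ga^\sigma P'$, hence on the graded pieces of
$\ga^{t'}\otimes U$. Let $x$ be an invariant element giving the jump $t$. It
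defines an element of $\ga^{t-\delta}\otimes U$. Since $x=\Tr(\vartheta x)$, its
image in $\ga^{t-\delta-b}\otimes U$ lies one step deeper in the filtration. After
$i$ steps we get $x\in\ga^{t-ib+\epsilon}P$, which is false.
\end{proof}

Let $P_i$ be the lattice $\DD(\G,\oo_L)$ formed by means of the $p^i$-th power map
$\oo_L\to\oo_L/p$.

\begin{lem}\label{start}
$\|P_0\|\le1/(2p)$.
\end{lem}
\begin{proof}
Let $j$ be the least integer for which $\epsilon_1=e_Kp^{1-j}$ satisfies
$(n+1)\epsilon_1<1/(2p)$. Then $1\le j<n$ and
$\epsilon_1\ge1/(2p^2(n+1))>n^2b$. Since $N$ is large, there are
$\epsilon,\delta\in\frac1N\z$ with
$$n^2b<\epsilon\le\epsilon_1,\qquad\delta\ge n\epsilon_1,\qquad
\delta+\epsilon\le1/(2p).$$
Put $\sigma=2\delta+\epsilon<1$, and write $u^t$ for $y^{Nt}$. Let
$\Lambda=W[y]/(u^\sigma)$, so that $\Lambda/p=\oo_L/\ga^\sigma$. Lift each
$g\in\Gamma$ to a $W$-automorphism of $\Lambda$ that multiplies $y$ by a unit.
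These lifts act on $\DD(X,\Lambda)$ for equivariant $X$, and all subquotients below
are stable under them.

The map $\oo_K\to\Lambda/p$ factors through $k$. So
$\DD(H,\Lambda)=\DD(H_k,W)\otimes_W\Lambda$, and the lifts act on the second
factor. The $p$-adic filtration of this module has $n$ graded pieces, each a sum of
copies of $\oo_L/\ga^\sigma$.

Put $M=\DD(\G,\Lambda)$ and $\bar M=u^\delta M/u^{\delta+\epsilon}M$. For $i=1,2$
let $A_i\subset\bar M$ be the image of $M_i\cap u^\delta M$. We claim that
\begin{equation}\label{incl}
p^j\bar M\subset A_1,\qquad A_2\subset pA_1.
\end{equation}
We check this after the faithfully flat base change to
$W[y^{1/p^j}]/(u^\sigma)$. There (\ref{key}) applies with
$\xi_0(y)=y^{p^{1-j}}$. The cokernels of $\alpha,\beta$ are killed by $p^n$, so by
Lemma \ref{ann} we may take $f=y^{ne_L}$. Then $\xi_0(f)$ divides $u^\delta$.
Identify $\bar M$ with $M/u^\epsilon M$, and put $\bar M'=M'/u^\epsilon M'$. Since
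$\sigma-2\delta=\epsilon$, (\ref{key}) gives
$$\psi^j\bar M'\subset A_1,\qquad F^jA_2\subset p^n\bar M'.$$
Modulo $u^\epsilon$ each $\xi_0(\varphi^iE)$ is $p$ times a unit, so $\psi^jF^j$ is
$p^j$ times a unit. As $\bar M$ has no $p$-torsion and $j<n$, (\ref{incl})
follows.

By (\ref{incl}), $A_1/pA_1$ is a subquotient of $M_1/M_2$, hence of
$\DD(H,\Lambda)$. Also
$$\ga^\delta P_0/\ga^{\delta+\epsilon}P_0\cong p^j\bar M/p^{j+1}\bar M$$
is a subquotient of $A_1/p^nA_1$. So Lemma \ref{jump} applies with $P'=\oo_L$ and
$i=n^2$. The jumps of $\oo_L$ are the integers, hence
$\|P_0\|\le\delta+\epsilon$.
\end{proof}

\subsection{The end of the proof of Proposition \ref{flat}}

The Verschiebung and the Frobenius give equivariant maps $P_i\to P_{i+1}\to P_i$
with composite $p$. By (\ref{cris}) their elementary divisors are $1$ and $p$. So
this sequence is exact modulo $\ga^\epsilon$ for $0<\epsilon\le1$. Apply Lemma
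\ref{jump} to the resulting two-step filtration, with $\delta=0$ and
$\epsilon=\sigma=2b+1/N$. We get
\begin{equation}\label{slow}
\|P_{i+1}\|\le\|P_i\|+2b.
\end{equation}

On the other hand, $P_{i+1}/p$ is the Frobenius pullback of $P_i/p$. So a jump $t$
of $P_i$ gives an element $x\in\ga^{pt}P_{i+1}\setminus\varpi\ga^{pt}P_{i+1}$ that
is invariant modulo $p\ga^{pt}P_{i+1}$. Since $b<1$, the element
$\Tr(\vartheta x)$ shows that $pt$ is a jump of $P_{i+1}$. Hence
\begin{equation}\label{fast}
\|P_i\|\le1/(2p)\ \Longrightarrow\ \|P_{i+1}\|\ge p\|P_i\|.
\end{equation}

If $\|P_i\|\le1/(2p)$, then (\ref{slow}) and (\ref{fast}) give $\|P_i\|\le2b$ and
$\|P_{i+1}\|\le4b\le1/(2p)$. By Lemma \ref{start} and induction,
$p^i\|P_0\|\le1/(2p)$ for all $i$. So $\|P_0\|=0$. The same argument for the Cartier
duals of $\G$ and $H$ shows that the dual lattice also satisfies $\|P_0^*\|=0$.

Let $x_1,\dots,x_h$ be an $\oo_K$-basis of $P_0^\Gamma$. It is an $L$-basis of
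$P_0\otimes L$; let $x_1^*,\dots,x_h^*$ be the dual basis. Suppose that some
$x_i^*$ is not in $P_0^*$. The jumps of $P_0^*$ are integers, so
$x_i^*(x)=\pi^{-1}$ for some $x\in P_0$. The invariant element
$x'=\Tr(\vartheta x)$ lies in $\ga^{-b}P_0$. The jumps of $P_0$ are integers, so
$x'\in P_0^\Gamma$. But $x_i^*(x')=\pi^{-1}$, which is impossible. Thus $P_0$ is
generated by invariant elements.

It follows that $\Gamma$ acts trivially on $P_0/\varpi P_0=D/pD$. The Galois group
of the minimal field of semistable reduction acts faithfully on $D$, so it is a
$p$-group. We assumed that it is non-trivial. Then $L/K$ has a subextension of
degree $p$, whence $b\ge(p-1)/p\ge1/2$. This contradicts the bound on $b$.
Proposition \ref{flat} and Theorem C are proved.\qed

\end{document}
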